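\documentclass[envcountsame,envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,algorithm,algpseudocode}
\newtheorem{myclaim}[theorem]{Claim}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}
\title{Approximating Blocks World Planning:\\ Tight Bounds via Tower Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\em Blocks World planning} (BW), labeled blocks stand in towers on a table. They must be rearranged into prescribed goal towers, one block at a time, in as few moves as possible. It has been known since the early 1990s that unstacking the misplaced blocks and then building the goal is a $2$-approximation, and that BW has no approximation scheme. Whether a constant ratio below $2$ can be guaranteed in polynomial time has remained open.

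We prove that BW is NP-hard to approximate within $2-\eps$, for every $\eps>0$. We also determine how the threshold depends on the height of the towers. If all blocks are misplaced and the goal towers have height at most $h$, the threshold is exactly $2-H_h/h$, where $H_h$ is the $h$-th harmonic number. Without the first condition it is larger by less than $1/h$. If the initial towers also have height at most $h$, the threshold is $2-\Theta(\log h/h)$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The lower bounds start from the hardness of ordering constraints, and thus rely on the recent proof of the Unique Games Conjecture.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns {\em Blocks World planning (BW)}. Let $B$ be a finite set of blocks. A {\em tower} is a nonempty sequence of distinct blocks, listed from the table upward, and its {\em height} is its length. A {\em state} is a set of towers that partition $B$. A {\em move} takes the top block of a tower and puts it on the table, which has unlimited room, or on top of another tower. An instance $\cI=(B,S,G)$ specifies an initial state $S$ and a goal state $G$. A {\em plan} is a sequence of moves leading from $S$ to $G$, and we seek a plan of minimum length. BW has been the standard example of automated planning since the 1960s~\cite{ST01}. It serves as a benchmark for planning systems~\cite{HMR06}, for search heuristics~\cite{HM08}, and for language models~\cite{B26}.

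Write $\OPT(\cI)$ for the length of a shortest plan. An {\em $\alpha$-approximation} is a polynomial-time algorithm that always finds a plan of length at most $\alpha\cdot\OPT(\cI)$. The {\em threshold} of a class of instances is the infimum of the values $\alpha$ attainable on that class. A block is {\em settled} if the sequence of blocks beneath it is the same in $S$ and in $G$, and {\em misplaced} otherwise. An instance is {\em scrambled} if all of its blocks are misplaced.

Every misplaced block has to move. On the other hand, two moves per misplaced block suffice: put all of them on the table, and then build the goal. This is a $2$-approximation~\cite{GN92}. Gupta and Nau~\cite{GN92} proved that BW is NP-hard, and Selman~\cite{S94} proved that it is NP-hard to approximate within some constant $c>1$. More careful algorithms come close to the optimum in experiments, but their guarantee is also $2$~\cite{ST96,ST01}. For three decades, the threshold has been known only to lie between $c$ and $2$.

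We show that the threshold is $2$, so the trivial algorithm cannot be improved by any constant unless $\mathrm{P}=\mathrm{NP}$. This follows from a finer result. Let $H_h=1+\frac12+\dots+\frac1h$. For every $h\ge2$, the threshold for scrambled instances with goal towers of height at most $h$ is exactly $2-H_h/h$. For example, it is $\frac54$ for $h=2$ and $\frac{25}{18}$ for $h=3$. Settled blocks raise the threshold by less than $1/h$. Finally, the problem remains almost as hard when the initial towers are short as well. Table~\ref{tab} lists the bounds, and Appendix~\ref{app:related} reviews earlier work.

All of our lower bounds use a theorem of Guruswami, H{\aa}stad, Manokaran, Raghavendra and Charikar~\cite{GHMRC11}, which was proved under Khot's Unique Games Conjecture~\cite{K02}. The conjecture is proved in the recent preprint~\cite{O26}. Independently of that preprint, our lower bounds hold under the conjecture. The upper bounds are unconditional.

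\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{lcc}
\toprule
 & Lower Bound & Upper Bound\\
\midrule
All instances & $\boldsymbol{2-\eps}$ \ ($c>1$~\cite{S94}) & $2$~\cite{GN92}\\
Goal height $\le h$, scrambled & $\boldsymbol{2-\frac{H_h}{h}-\eps}$ & $\boldsymbol{2-\frac{H_h}{h}}$\\
Goal height $\le h$ & $\boldsymbol{2-\frac{H_h}{h}-\eps}$ & $\boldsymbol{2-\frac{H_h-1}{h-1}}$\\
Initial and goal height $\le h$ & $\boldsymbol{2-O\big(\frac{\log h}{h}\big)}$ & $\boldsymbol{2-\frac{H_h-1}{h-1}}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Approximability of BW, with our bounds in bold. The last lower bound assumes $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and the others assume $\mathrm{P}\ne\mathrm{NP}$.}
\label{tab}
\end{table}

\medskip
\noindent{\bf Techniques:}
A shortest plan maximizes the number of misplaced blocks that move only once~\cite{GN92}. We describe a plan by the order in which it first lifts the blocks. In a scrambled instance, a block can go straight to its goal exactly when it is lifted after all blocks beneath it in the goal. Thus the objective is the number of left-to-right maxima of the lifting times, summed over the goal towers. A random permutation of $h$ elements has $H_h$ such maxima on average. Accordingly, our algorithm dismantles the initial towers in random order, and is then derandomized.

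To show that this is optimal, we encode an ordering problem, with an initial tower for each variable and a goal tower for each constraint. Two difficulties arise.
\begin{enumerate}
\item A plan may interleave the dismantling of many towers, so it does not define an order of the variables. We sort each initial tower by the goal heights of its blocks, and extract from the plan a {\em different} order of the variables for each height. For goal towers of height two, this layout is close to the one in the NP-hardness proof of~\cite{GN92}.
\item To make the initial towers short, we copy variables and sample constraints, as in Trevisan's degree reduction~\cite{T01}. We can afford only $O(N)$ constraints on $N$ variables, which is too few for a union bound over $N!$ orders. We replace each order by a {\em sketch} of $O(N)$ bits, which is accurate only near the end of the order. This suffices to count left-to-right maxima up to a constant factor.
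\end{enumerate}

\noindent{\bf Organization:}
Section~\ref{sec:prel} restates BW as a maximization problem and presents the hard ordering problem. The algorithm appears in Section~\ref{sec:alg}, and the matching lower bound in Section~\ref{sec:hard}. Section~\ref{sec:short} treats instances in which all towers are short, and Section~\ref{sec:disc} lists open questions. Full proofs are in the appendices.

\section{Preliminaries}
\label{sec:prel}

We write $[k]=\{1,\dots,k\}$, and $\mathfrak S_k$ for the set of permutations of $[k]$. All orders are linear, and logarithms are to base $2$.

\medskip
\noindent{\bf Lifting Orders:}
Given an instance $\cI=(B,S,G)$, let $M$ be the set of misplaced blocks and let $n=|M|$. In each tower of $S$ or $G$, the settled blocks form a prefix. The set $P(b)$ of {\em prerequisites} of a block $b\in M$ consists of
\begin{itemize}
\item the misplaced blocks beneath $b$ in $G$, and
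\item if the goal tower of $b$ contains settled blocks, all blocks that lie in $S$ above the highest of them.
\end{itemize}
Blocks of the second kind are misplaced too, so $P(b)\subseteq M$. It may happen that $b\in P(b)$.

\begin{definition}
A {\em lifting order} is an order $\prec$ of $M$ such that $a\prec b$ whenever $a$ lies above $b$ in $S$. A block $b\in M$ is {\em direct} if $a\prec b$ for all $a\in P(b)$. The set of direct blocks is denoted by $D(\prec)$.
\end{definition}

Algorithm~\ref{alg:exec} turns a lifting order into a plan. To {\em park} a block is to put it on the table until it is needed. Moves from the table to the table are omitted.

\begin{algorithm}[h]
\caption{$\textsf{Execute}(\cI,\prec)$}
\label{alg:exec}
\begin{algorithmic}[1]
\For{$b\in M$ in the order $\prec$}
\If{$b\in D(\prec)$}
\State Move the parked blocks beneath $b$ in $G$ to their goal positions, bottom up.
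\State Move $b$ to its goal position.
\Else
\State Park $b$.
\EndIf
\EndFor
\State Move the remaining parked blocks to their goal positions, bottom up.
\end{algorithmic}
\end{algorithm}

The next lemma recasts the known description of optimal plans by deadlocks~\cite{GN92,ST01}. We prove it in Appendix~\ref{app:prel}.

\begin{lemma}
\label{lem:max}
For every lifting order $\prec$, Algorithm~\ref{alg:exec} yields a plan of length at most $2n-|D(\prec)|$. Moreover, $\OPT(\cI)=2n-\max_{\prec}|D(\prec)|$.
\end{lemma}

\noindent{\bf Ordering Constraints:}
A {\em $k$-system} $\cJ=(V,T)$ consists of a finite set $V$ of variables and a nonempty multiset $T$ of tuples $t=(t_1,\dots,t_k)$, each with $k$ distinct entries from $V$. Under an order of $V$, the {\em pattern} of $t$ is the permutation in $\mathfrak S_k$ that maps $i$ to the rank of $t_i$ among $t_1,\dots,t_k$. The tuple is {\em sorted} if its pattern is the identity.

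The following is the only hardness result that we import. It is the case $\Lambda=\{\mathrm{id}\}$ of the theorem of~\cite{GHMRC11} on pairs of predicates $\Lambda\subseteq\Pi$, combined with the NP-hardness of Unique Games~\cite[Theorem~1.1]{O26}.\footnote{Weighted tuples can be replaced by a multiset. Given $N$ tuples of total weight $1$, take $\lfloor wL\rfloor$ copies of each tuple of weight $w$. This changes every fraction by at most $N/L$.}

\begin{lemma}[\cite{GHMRC11,O26}]
\label{lem:ghmrc}
Fix $K\ge2$, a set $\Pi\subseteq\mathfrak S_K$ containing the identity, and $\theta>0$. It is NP-hard to distinguish $K$-systems in which some order sorts at least a $1-\theta$ fraction of the tuples from those in which, under every order, at most a $|\Pi|/K!+\theta$ fraction of the tuples have a pattern in $\Pi$.
\end{lemma}

We need to control all patterns simultaneously. This is achieved by cutting long tuples into short ones (see Appendix~\ref{app:prel}).

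\begin{definition}
A $k$-system is {\em $\eta$-sortable} if some order sorts at least a $1-\eta$ fraction of its tuples. It is {\em $\eta$-uniform} if, under every order, each $\pi\in\mathfrak S_k$ is the pattern of at most a $(1+\eta)/k!$ fraction of its tuples.
\end{definition}

\begin{lemma}
\label{lem:uniform}
For all fixed $k\ge2$ and $0<\eta<\frac14$, it is NP-hard to distinguish $\eta$-sortable $k$-systems from $\eta$-uniform ones.
\end{lemma}

\section{Approximations for Goal Towers of Bounded Height}
\label{sec:alg}

Fix an instance $\cI$ whose goal towers have height at most $h$, where $h\ge2$. Every order of the initial towers {\em induces} a lifting order: take the towers one after the other, and list the misplaced blocks of each from the top down. Our algorithm considers only such orders.

Call $b\in M$ {\em stuck} if $P(b)$ contains $b$ or a block beneath $b$ in $S$. A stuck block is not direct in any lifting order. For a block $b\in M$ that is not stuck, let $R(b)$ be the set of initial towers, other than its own, that meet $P(b)$. In an induced order, $b$ is direct if and only if all towers in $R(b)$ precede the tower of $b$. For a uniformly random order of the towers, this has probability $1/(1+|R(b)|)$, as in the proof of the Caro--Wei bound (see~\cite{AS16}).

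We remove the randomness by conditional expectations. For a sequence $\tau$ of distinct initial towers, let $\Phi(\tau)$ be the expected number of direct blocks when the order starts with $\tau$ and continues uniformly at random. Algorithm~\ref{alg:order} extends $\tau$ greedily with respect to $\Phi$.

\begin{algorithm}[h]
\caption{$\textsf{Tower\_Order}(\cI=(B,S,G))$}
\label{alg:order}
\begin{algorithmic}[1]
\State $\tau\leftarrow()$.
\While{some tower of $S$ is not in $\tau$}
\State Append to $\tau$ a remaining tower that maximizes the resulting value of $\Phi$.
\EndWhile
\State Return $\textsf{Execute}(\cI,\prec)$, where $\prec$ is induced by $\tau$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:alg}
Let $z$ be the number of stuck blocks. Let $\gamma=\frac{H_h}{h}$ if $\cI$ is scrambled, and $\gamma=\frac{H_h-1}{h-1}$ otherwise. Algorithm~\ref{alg:order} runs in polynomial time and returns a plan of length at most $(2-\gamma)n+z$.
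\end{lemma}

Stuck blocks cost two moves in an optimal plan as well, which gives the following result. Both proofs are in Appendix~\ref{app:alg}.

\begin{theorem}
\label{thm:alg}
On instances with goal towers of height at most $h$, Algorithm~\ref{alg:order} is a $\big(2-\frac{H_h-1}{h-1}\big)$-approximation. On scrambled instances of this kind it is a $\big(2-\frac{H_h}{h}\big)$-approximation.
\end{theorem}

The two ratios differ by $\frac{h-H_h}{h(h-1)}<\frac1h$. Since plans can be reversed, all results in this paper also hold with the roles of $S$ and $G$ exchanged.

\section{Tight Hardness of Approximation}
\label{sec:hard}

We now show that Algorithm~\ref{alg:order} is optimal on scrambled instances. The reduction is as follows.

\begin{definition}
\label{def:red}
Given a $k$-system $\cJ=(V,T)$, the instance $\cI(\cJ)$ has a block $b_{t,i}$ of {\em level} $i$ for every $t\in T$ and $i\in[k]$, where repeated tuples get separate blocks. It also has two {\em pedestal} blocks $p_v,q_v$ for every $v\in V$.
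\begin{itemize}
\item The initial state has one tower for each $v\in V$. It starts with $p_v,q_v$ and continues with all blocks $b_{t,i}$ such that $t_i=v$, in nondecreasing order of level.
\item The goal towers are $(b_{t,1},\dots,b_{t,k})$ for $t\in T$, and $(q_v,p_v)$ for $v\in V$.
\end{itemize}
\end{definition}

No block $p_v$ stands on the table in the goal. Hence $\cI(\cJ)$ is scrambled, and
\[
n=k|T|+2|V|,\qquad P(b_{t,i})=\{b_{t,1},\dots,b_{t,i-1}\}.
\]
The pedestal blocks are direct in every lifting order. If we dismantle the towers according to an order of $V$, then all blocks of a sorted tuple are direct.

\begin{lemma}
\label{lem:complete}
If some order of $V$ leaves at most $u$ tuples unsorted, then $\OPT(\cI(\cJ))\le n+ku$.
\end{lemma}

In the other direction, we have to handle arbitrary lifting orders. For each level $j$, we order the variables by the time at which their towers lose their last block of level at least $j$.

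\begin{lemma}
\label{lem:level}
For every lifting order of $\cI(\cJ)$ and every $j\in[k]$, there is an order $\sigma_j$ of $V$ with the following property. If $b_{t,i}$ is direct and $i\ge j$, then $t_i$ comes after each of $t_1,\dots,t_{j-1}$ in $\sigma_j$.
\end{lemma}

In an $\eta$-uniform system, no order puts $t_j$ after $t_1,\dots,t_{j-1}$ for more than a $(1+\eta)/j$ fraction of the tuples. So each tuple costs about $2k-H_k$ moves or more on average, compared with about $k$ moves in an $\eta$-sortable system. This yields our main result, proved in Appendix~\ref{app:hard}.

\begin{theorem}
\label{thm:hard}
For all fixed $h\ge2$ and $\eps>0$, it is NP-hard to approximate $\OPT(\cI)$ within $2-\frac{H_h}{h}-\eps$, even on scrambled instances with goal towers of height at most $h$. In particular, \textnormal{BW} has no $(2-\eps)$-approximation for any $\eps>0$, unless $\mathrm{P}=\mathrm{NP}$.
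\end{theorem}

The theorem applies to estimating the length of a shortest plan, so it also limits admissible search heuristics. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time computable lower bound on $\OPT(\cI)$ is always at least $(\frac12+\eps)\OPT(\cI)$. Counting the misplaced blocks achieves $\frac12$.

Theorem~\ref{thm:hard} carries over to two other common formulations. If picking up and putting down are separate actions, the optimum simply doubles. If the goal only says which blocks must stand on which, without naming the blocks on the table, the optimum of $\cI(\cJ)$ is unchanged. Indeed, every final state that meets these requirements has $p_v$ on $q_v$ for all $v$. It therefore defines a scrambled instance in which the sets $P(b)$ can only be larger, and Lemma~\ref{lem:max} applies.

\section{Hardness for Short Initial and Goal Towers}
\label{sec:short}

The initial tower of a variable in $\cI(\cJ)$ is tall if the variable occurs in many tuples. In this section we reduce the number of occurrences to $O(k)$. We no longer ask for uniformity. Instead, we group the levels into $O(\log k)$ dyadic ranges, and show that each range contributes $O(1)$ direct blocks per tuple on average.

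For $j\in[k]$, let $L_j=\{j,\dots,2j-1\}\cap[k]$. For a $k$-tuple $x$ and an order $\sigma$, define
\[
X_j(x,\sigma)=\big|\{i\in L_j : x_i \text{ comes after each of } x_1,\dots,x_{j-1}\text{ in }\sigma\}\big|.
\]
By Lemma~\ref{lem:level}, the sum of $X_j(x,\sigma_j)$ over all tuples bounds the number of direct blocks with level in $L_j$. In Algorithm~\ref{alg:sparse}, $m_0$ is a sufficiently large absolute constant, and we assume that every variable occurs in some tuple.

\begin{algorithm}[h]
\caption{$\textsf{Sparsify}(\cJ=(V,T))$}
\label{alg:sparse}
\begin{algorithmic}[1]
\State $m\leftarrow\max\{|V|^2,\,k+5,\,m_0\}$.
\For{$v\in V$}
\State Let $w_v$ be the number of tuples containing $v$, divided by $k|T|$.
\State Create a set $W_v$ of $N_v=\lceil mw_v\rceil$ copies of $v$.
\EndFor
\State Draw $m$ tuples independently. To draw one tuple $x$, choose $t\in T$ uniformly, and then choose $x_i\in W_{t_i}$ uniformly and independently for $i\in[k]$.\label{step:draw}
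\State Discard every tuple that contains a copy occurring in more than $6k$ drawn tuples.
\State Return $(W,T')$, where $W=\bigcup_vW_v$ and $T'$ consists of the remaining tuples.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:sparse}
Fix $k\ge2$ and let $\eta=\frac1{20k}$. Algorithm~\ref{alg:sparse} runs in polynomial time, $|W|\le2m$, and each element of $W$ occurs in at most $6k$ tuples of $T'$. With probability at least $0.9$, all of the following hold.
\begin{enumerate}
\item $|T'|\ge m/2$.
\item If $\cJ$ is $\eta$-sortable, then some order of $W$ leaves at most $m/k$ tuples of $T'$ unsorted.
\item If $\cJ$ is $\eta$-uniform, then $\sum_{x\in T'}X_j(x,\sigma)\le50m$ for every order $\sigma$ of $W$ and every $j\in[k]$.
\end{enumerate}
\end{lemma}

The main work is in the third property. Its proof splits the copies of each variable into classes of sizes $1,2,4,\dots$, starting from the end of the order, and remembers only the relative order of one representative per class. There are only $2^{O(m)}$ such descriptions. Applying Definition~\ref{def:red} to $(W,T')$ then gives the next theorem. The details are in Appendix~\ref{app:short}.

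\begin{theorem}
\label{thm:short}
There is an absolute constant $C$ such that the following holds for every sufficiently large fixed $h$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no $\big(2-C\frac{\log h}{h}\big)$-approximation for scrambled instances whose initial and goal towers all have height at most $h$.
\end{theorem}

\section{Discussion}
\label{sec:disc}

We have shown that the approximation threshold of Blocks World planning is $2$, and that for towers of height at most $h$ it approaches $2$ at rate $\Theta(\log h/h)$. On scrambled instances with bounded goal height, no polynomial-time algorithm has a better constant guarantee than dismantling the towers in random order.

Two smaller gaps remain. With settled blocks, our bounds for goal height $h$ differ by less than $1/h$, and we do not know the exact threshold even for $h=2$. When all towers are short, we determine neither the constant in front of $\log h/h$ nor whether the reduction can be made deterministic. A further question is the approximability of BW when the table holds a limited number of towers. In that case, two moves per block need not suffice.

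\appendix

\section{Related Work}
\label{app:related}

Gupta and Nau~\cite{GN92} traced the difficulty of BW to {\em deadlocks}, which are cyclic dependencies that force some block to move twice. They proved NP-hardness by a reduction from feedback arc set. Chenoweth~\cite{C91} proved NP-hardness for a related formulation, and Selman~\cite{S94} ruled out an approximation scheme. Slaney and Thi\'ebaux~\cite{ST96,ST01} gave linear-time implementations of the known $2$-approximations, compared them on random instances, and computed optimal plans through hitting sets of deadlocks. Helmert, Mattm\"uller and R\"oger~\cite{HMR06} classified the domains of the planning competitions, including BW, by approximation class.

Guruswami et al.~\cite{GHMRC11} showed that it is Unique-Games-hard to beat a random order for ordering constraints of any fixed arity. NP-hardness results that predate~\cite{O26} are given in~\cite{AMW15}. When each variable has boundedly many occurrences, a random order can be beaten~\cite{GZ12,M13}, so some loss in Lemma~\ref{lem:sparse} is to be expected. Svensson~\cite{Sv12} proved that it is Unique-Games-hard to tell whether the largest induced acyclic subgraph of a digraph contains almost all of the vertices or almost none. Theorem~\ref{thm:hard} gives a gap of this kind for the special dependencies that arise from two sets of towers.

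\section{Omitted Proofs from Section~\ref{sec:prel}}
\label{app:prel}

\noindent{\bf Proof of Lemma~\ref{lem:max}:}
The lemma follows from two claims.

\begin{myclaim}
Algorithm~\ref{alg:exec} yields a plan of length at most $2n-|D(\prec)|$.
\end{myclaim}
\begin{proof}
Call a block {\em placed} if it is settled or the algorithm has moved it to its goal position. We show that the following invariant holds between iterations.
\begin{enumerate}
\item[(i)] The unprocessed blocks of $M$ are in their initial positions, and only unprocessed blocks lie above them.
\item[(ii)] Each processed block is either placed, or parked and alone on the table.
\item[(iii)] The placed blocks of each goal tower form a prefix of it and stand as in $G$. The highest of them carries nothing, unless it is settled and carries unprocessed blocks.
\end{enumerate}
This is true initially. Consider the iteration of $b$. The blocks above $b$ in $S$ have been processed, so $b$ is on top of its tower by (i). If $b$ is not direct, it can be parked.

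If $b$ is direct, all blocks of $P(b)$ have been processed. By (i) and (iii), the highest placed block of its goal tower, if there is one, carries nothing. By (ii), the unplaced blocks beneath $b$ in $G$ are parked. Hence all moves of the iteration are legal. In both cases the invariant is preserved.

After the loop no unprocessed blocks remain, so the last step is legal and reaches $G$. Each direct block moves once, and each other block of $M$ moves at most twice. \qed
\end{proof}

\begin{myclaim}
For every plan there is a lifting order $\prec$ such that the plan has length at least $2n-|D(\prec)|$.
\end{myclaim}
\begin{proof}
As long as a block does not move, the sequence beneath it does not change. Hence every block of $M$ moves, and ordering $M$ by the time of the first move gives a lifting order $\prec$. It suffices to show that a block $b\in M$ that moves exactly once is direct.

If $b$ stands on the table in $G$, then $P(b)=\emptyset$. Otherwise, just before $b$ moves, the blocks beneath $b$ in $G$ form a tower $Q$, in their goal order and with nothing on top. Each misplaced block of $Q$ has a different sequence beneath it than in $S$, so it has already moved.

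Suppose that the goal tower of $b$ contains settled blocks, and let $s$ be the highest one. Then $s\in Q$. Suppose also that a block $a$ stands on $s$ in $S$. It does not stand on $s$ in $G$, since it would then be settled. So $a$ does not stand on $s$ in $Q$, and it has already moved. The blocks above $a$ in $S$ moved even earlier. Thus every block of $P(b)$ precedes $b$. \qed
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:uniform}:}
Let $\theta=\eta/(3\cdot k!)$ and $K=rk$, for a constant $r$ chosen below. Split the positions $1,\dots,K$ into $r$ consecutive segments of length $k$. For $\rho\in\mathfrak S_K$ and $\pi\in\mathfrak S_k$, let $f_\pi(\rho)$ be the fraction of the segments on which $\rho$ has pattern $\pi$. Define
\[
\Pi=\{\mathrm{id}\}\cup\Big\{\rho\in\mathfrak S_K : f_\pi(\rho)>\tfrac1{k!}+\theta\text{ for some }\pi\in\mathfrak S_k\Big\}.
\]
For a uniformly random $\rho$, the patterns of the $r$ segments are independent and uniform. By Chebyshev's inequality and a union bound,
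\[
\frac{|\Pi|}{K!}\le\frac1{K!}+\frac{k!}{4r\theta^2}.
\]
Choose $r$ so that the right-hand side is at most $\theta$.

Take a $K$-system from Lemma~\ref{lem:ghmrc}, and replace each tuple by its $r$ segments. The segments of a sorted tuple are sorted, so in the first case of that lemma the resulting $k$-system is $\eta$-sortable.

In the second case, fix an order and a pattern $\pi$. At most a $2\theta$ fraction of the $K$-tuples have a pattern in $\Pi$. In each other tuple, at most a $1/k!+\theta$ fraction of the segments have pattern $\pi$. So the fraction of $k$-tuples with pattern $\pi$ is at most $1/k!+3\theta=(1+\eta)/k!$. $\blacksquare$

\section{Omitted Proofs from Section~\ref{sec:alg}}
\label{app:alg}

\noindent{\bf Proof of Lemma~\ref{lem:alg}:}
The value $\Phi(\tau)$ is a sum over the blocks $b\in M$ that are not stuck. If the tower of $b$ is in $\tau$, then $b$ contributes $1$ when all towers of $R(b)$ occur earlier in $\tau$, and $0$ otherwise. If the tower of $b$ is not in $\tau$, then $b$ contributes $1/(1+|R(b)\setminus\tau|)$. Hence the algorithm runs in polynomial time. Since $\Phi(\tau)$ is the average of $\Phi$ over the extensions of $\tau$ by one tower, $\Phi$ never decreases. The final order therefore satisfies $|D(\prec)|\ge\Phi(())$.

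Let $b$ be the $i$-th misplaced block from the bottom of its goal tower. Set $g(b)=1/i$ if this tower has no settled block, and $g(b)=1/(i+1)$ otherwise. The set $P(b)$ meets at most $i-1$ initial towers in the first case, and at most $i$ in the second. Thus $1/(1+|R(b)|)\ge g(b)$ whenever $b$ is not stuck. As $g\le1$, we get
\begin{equation}
\label{eq:phi}
|D(\prec)|\ge\sum_{b\in M}g(b)-z.
\end{equation}

In a goal tower without settled blocks, the values of $g$ form a prefix of the decreasing sequence $1,\frac12,\dots,\frac1h$. Their average is therefore at least $\frac{H_h}{h}$. In any other goal tower they form a prefix of $\frac12,\dots,\frac1h$, and if this prefix is nonempty its average is at least $\frac{H_h-1}{h-1}$. Since $\frac{H_h}{h}\ge\frac{H_h-1}{h-1}$, we have $\sum_{b\in M}g(b)\ge\gamma n$ for both values of $\gamma$. By \eqref{eq:phi} and Lemma~\ref{lem:max}, the plan has length at most $(2-\gamma)n+z$. $\blacksquare$

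\medskip
\noindent{\bf Proof of Theorem~\ref{thm:alg}:}
Stuck blocks are never direct, so Lemma~\ref{lem:max} gives $\OPT(\cI)\ge n+z$. Since $2-\gamma\ge1$, the bound of Lemma~\ref{lem:alg} is at most $(2-\gamma)(n+z)\le(2-\gamma)\OPT(\cI)$. $\blacksquare$

\section{Omitted Proofs from Section~\ref{sec:hard}}
\label{app:hard}

\noindent{\bf Proof of Lemma~\ref{lem:complete}:}
Let $\prec$ be the lifting order induced by the given order of $V$. If $t$ is sorted, then $b_{t,1}\prec\dots\prec b_{t,k}$, so these blocks are direct. The pedestal blocks are direct as well. Hence $|D(\prec)|\ge n-ku$, and Lemma~\ref{lem:max} gives the bound. $\blacksquare$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:level}:}
Let $\prec$ be the lifting order. For $v\in V$, let $c_v$ be the lowest block of level at least $j$ in the initial tower of $v$, if there is one. The order $\sigma_j$ starts with the variables for which $c_v$ does not exist, in any order. It continues with the other variables, in the order that $\prec$ gives to the blocks $c_v$.

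Let $b_{t,i}$ be direct, and let $i'<j\le i$. Write $v=t_i$ and $u=t_{i'}$. The block $c_v$ exists, and $b_{t,i}$ equals it or lies above it in $S$. Thus $b_{t,i}\preceq c_v$. If $c_u$ does not exist, then $u$ precedes $v$ by the definition of $\sigma_j$. Otherwise $c_u$ has a larger level than $b_{t,i'}$, so it lies above $b_{t,i'}$ in $S$. Therefore
\[
c_u\prec b_{t,i'}\prec b_{t,i}\preceq c_v,
\]
where the middle relation holds because $b_{t,i}$ is direct. Again $u$ precedes $v$. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:hard}:}
Let $\cJ=(V,T)$ be an $h$-system from Lemma~\ref{lem:uniform}, for a small constant $\eta>0$. Repeating all tuples equally often changes no fraction, so we may assume that $|V|\le\eta|T|$. The instance $\cI=\cI(\cJ)$ can be built in polynomial time. It is scrambled, and its goal towers have height at most $h$.

If $\cJ$ is $\eta$-sortable, Lemma~\ref{lem:complete} gives
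\begin{equation}
\label{eq:yes}
\OPT(\cI)\le h|T|+2|V|+\eta h|T|\le\big(h+\eta(h+2)\big)|T|.
\end{equation}

Suppose that $\cJ$ is $\eta$-uniform, and fix a lifting order $\prec$ and a level $j$. If $b_{t,j}$ is direct, then by Lemma~\ref{lem:level} the pattern $\pi$ of $t$ under $\sigma_j$ satisfies $\pi(j)>\pi(i')$ for all $i'<j$. Exactly $h!/j$ patterns have this property. Hence at most $(1+\eta)|T|/j$ blocks of level $j$ are direct. Summing over the levels and adding the pedestals, we obtain $|D(\prec)|\le(1+\eta)H_h|T|+2|V|$. By Lemma~\ref{lem:max},
\begin{equation}
\label{eq:no}
\OPT(\cI)\ge2n-(1+\eta)H_h|T|-2|V|\ge\big(2h-(1+\eta)H_h\big)|T|.
\end{equation}

As $\eta\to0$, the ratio of the bound in \eqref{eq:no} to the bound in \eqref{eq:yes} tends to $2-H_h/h$. For small enough $\eta$ it exceeds $2-H_h/h-\eps$, so an approximation within this factor distinguishes the two cases. The last statement of the theorem follows because $H_h/h\to0$. $\blacksquare$

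\section{Omitted Proofs from Section~\ref{sec:short}}
\label{app:short}

We use the notation of Algorithm~\ref{alg:sparse}. Since $\sum_vw_v=1$, we have $1\le N_v\le m$ and $|W|\le m+|V|\le2m$. Let $a_v=\lfloor\log N_v\rfloor$, and define the set of {\em labels}
\[
A=\{(v,r): v\in V,\ 0\le r\le a_v\}.
\]

\begin{definition}
A {\em sketch} $\kappa$ consists of an order $\lhd$ of $A$ and, for each $v\in V$, a partition of $W_v$ into classes $W_{v,0},\dots,W_{v,a_v}$ such that $|W_{v,r}|=2^r$ for all $r<a_v$. For $y\in W_{v,r}$, let
\[
\lo(y)=(v,r),\qquad \hi(y)=(v,\max\{r-1,0\}).
\]
For a $k$-tuple $x$ over $W$ and $j\in[k]$, let
\[
Y_j(x,\kappa)=\big|\{i\in L_j:\lo(x_{i'})\lhd\hi(x_i)\text{ for all }i'<j\}\big|.
\]
\end{definition}

The last class has $N_v-2^{a_v}+1$ elements, a number between $1$ and $2^{a_v}$. In particular, $|W_{v,0}|=1$ in all cases. The set of sketches does not depend on the random choices of the algorithm. The next three claims show that sketches dominate orders, that they are few, and that each one is unlikely to have a large total value.

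\begin{myclaim}
\label{cl:dominate}
For every order $\sigma$ of $W$ there is a sketch $\kappa$ such that $X_j(x,\sigma)\le Y_j(x,\kappa)$ for all $x$ and $j$.
\end{myclaim}
\begin{proof}
List $W_v$ from its last element under $\sigma$ to its first, and fill the classes $W_{v,0},W_{v,1},\dots$ in this order. Let $e(v,r)$ be the earliest element of $W_{v,r}$ under $\sigma$, and let $\lhd$ order the labels as $\sigma$ orders these elements. Every $y\in W$ satisfies
\[
e(\lo(y))\le_\sigma y\le_\sigma e(\hi(y)).
\]
The first relation holds by the choice of $e$. The second is an equality for $y\in W_{v,0}$. For $y\in W_{v,r}$ with $r\ge1$, it holds because all of $W_{v,r-1}$ comes after $y$. Consequently, $x_{i'}<_\sigma x_i$ implies $\lo(x_{i'})\lhd\hi(x_i)$. \qed
\end{proof}

\begin{myclaim}
\label{cl:count}
There are at most $2^{7m}$ sketches.
\end{myclaim}
\begin{proof}
The partition of $W_v$ is determined by the sets $U_r=W_{v,0}\cup\dots\cup W_{v,r}$. Here $U_{a_v}=W_v$, and there are at most $2^{|U_r|}$ choices for $U_{r-1}$ given $U_r$. Moreover,
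\[
\sum_{r=0}^{a_v}|U_r|\le N_v+\sum_{r<a_v}2^{r+1}\le N_v+2^{a_v+1}\le3N_v.
\]
So all partitions together can be chosen in at most $2^{3|W|}\le2^{6m}$ ways. Finally, $|A|\le|V|(1+\log m)\le\sqrt m\,(1+\log m)$. If $m_0$ is large enough, the number of orders of $A$ is thus at most $|A|^{|A|}\le2^m$. \qed
\end{proof}

\begin{myclaim}
\label{cl:moment}
Suppose that $\cJ$ is $\eta$-uniform with $\eta\le1$. Fix a sketch $\kappa$ and $j\in[k]$, and let $x$ be one tuple drawn as in Step~\ref{step:draw} of Algorithm~\ref{alg:sparse}. Then $\E\big[(7/6)^{Y_j(x,\kappa)}\big]\le4$.
\end{myclaim}
\begin{proof}
We first note that for a uniformly random $y\in W_v$ and every $0\le r\le a_v$,
\begin{equation}
\label{eq:density}
\Pr[\hi(y)=(v,r)]\le3\Pr[\lo(y)=(v,r)].
\end{equation}
For $r=0$, the two events contain at most three elements and exactly one element, respectively. For $0<r<a_v$, they contain at most $2^{r+1}$ and exactly $2^r$ elements. For $r=a_v>0$, the first event is empty.

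Fix a set $Q\subseteq L_j$ of size $s\ge1$, and consider the events
\begin{align*}
E_Q&:\quad \lo(x_{i'})\lhd\hi(x_i)\ \text{ for all } i'<j \text{ and } i\in Q,\\
F_Q&:\quad \lo(x_{i'})\lhd\lo(x_i)\ \text{ for all } i'<j \text{ and } i\in Q.
\end{align*}
Condition on the tuple $t\in T$ from which $x$ is drawn. The entries of $x$ are then independent, and $Q$ is disjoint from $[j-1]$. Applying \eqref{eq:density} to each of the $s$ entries in $Q$, and then averaging over $t$, gives $\Pr[E_Q]\le3^s\Pr[F_Q]$.

To bound $\Pr[F_Q]$, generate $x$ in a different way. First choose a uniform copy $y_v\in W_v$ for every $v\in V$, independently. Then choose $t\in T$ uniformly and set $x_i=y_{t_i}$. This gives the same distribution, because the entries of $t$ are distinct. Once the copies are fixed, the labels $\lo(y_v)$ are distinct, so $\lhd$ defines an order of $V$. The event $F_Q$ says that, in this order, the $s$ entries of $t$ with positions in $Q$ all come after its first $j-1$ entries. This holds for a $1/\binom{j-1+s}{s}$ fraction of all patterns. By uniformity, $\Pr[F_Q]\le2/\binom{j-1+s}{s}$.

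Write $Y=Y_j(x,\kappa)$. Since $|L_j|\le j\le j-1+s$, we obtain
\[
\E\binom{Y}{s}=\sum_{Q\subseteq L_j,\ |Q|=s}\Pr[E_Q]\le\binom{j}{s}\cdot\frac{2\cdot3^s}{\binom{j-1+s}{s}}\le2\cdot3^s.
\]
The bound $\E\binom Ys\le2\cdot3^s$ also holds for $s=0$. By the binomial theorem,
\[
\E\Big[\big(1+\tfrac16\big)^Y\Big]=\sum_{s\ge0}6^{-s}\,\E\binom Ys\le\sum_{s\ge0}2\cdot2^{-s}=4. 
\]
\qed
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:sparse}:}
The running time and the bound on the number of occurrences are immediate, and $|W|\le2m$ was noted above. We bound the probability that each of the three properties fails.

\begin{enumerate}
\item A fixed copy in $W_v$ belongs to a drawn tuple with probability $kw_v/N_v\le k/m$. Condition on one drawn tuple. It is discarded only if one of its $k$ entries belongs to at least $6k$ of the other tuples. This has probability at most
\[
k\binom{m}{6k}\Big(\frac km\Big)^{6k}\le k\Big(\frac e6\Big)^{6k}\le k\,2^{-6k}<\frac1{100}.
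\]
By Markov's inequality, more than $m/2$ tuples are discarded with probability at most $\frac1{50}$.

\item Take an order of $V$ that sorts at least a $1-\eta$ fraction of $T$, and replace each variable by its copies, listed consecutively. Each drawn tuple is unsorted with probability at most $\eta$. By Markov's inequality, more than $m/k$ drawn tuples are unsorted with probability at most $\eta k=\frac1{20}$.

\item Let $x^1,\dots,x^m$ be the drawn tuples. Fix a sketch $\kappa$ and $j\in[k]$. By independence, Claim~\ref{cl:moment} and Markov's inequality,
\[
\Pr\Big[\sum_{\ell=1}^mY_j(x^\ell,\kappa)>50m\Big]\le4^m\Big(\frac67\Big)^{50m}\le2^{-8m},
\]
where we used $(7/6)^5>2$. By Claim~\ref{cl:count}, the probability that this happens for some $\kappa$ and $j$ is at most $k\,2^{-m}$. This is at most $\frac1{50}$, since $m\ge k+5$. If it does not happen, Claim~\ref{cl:dominate} gives $\sum_\ell X_j(x^\ell,\sigma)\le50m$ for all $\sigma$ and $j$. Discarding tuples can only decrease this sum.
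\end{enumerate}
The three failure probabilities add up to less than $0.1$. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:short}:}
Let $h\ge14$ and $k=\lfloor(h-2)/6\rfloor$, so that $k\ge2$ and $k\ge h/12$. Take a $k$-system $\cJ$ from Lemma~\ref{lem:uniform} with $\eta=\frac1{20k}$, run Algorithm~\ref{alg:sparse}, and let $\cI=\cI((W,T'))$. This instance is scrambled, and all of its towers have height at most $6k+2\le h$. Assume that the three properties of Lemma~\ref{lem:sparse} hold. Then $n\ge k|T'|\ge km/2$, that is, $m\le2n/k$.

If $\cJ$ is $\eta$-sortable, Lemma~\ref{lem:complete} gives
\[
\OPT(\cI)\le n+m\le\Big(1+\frac2k\Big)n.
\]

Suppose that $\cJ$ is $\eta$-uniform, and fix a lifting order $\prec$. The sets $L_j$, where $j$ ranges over the powers of two in $[k]$, partition $[k]$ into at most $1+\log k$ parts. By Lemma~\ref{lem:level}, the number of direct blocks with level in $L_j$ is at most $\sum_{x\in T'}X_j(x,\sigma_j)\le50m$. There are also $2|W|\le4m$ pedestal blocks. Hence $|D(\prec)|\le(54+50\log k)m$, and Lemma~\ref{lem:max} gives
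\[
\OPT(\cI)\ge\Big(2-\frac{108+100\log k}{k}\Big)n.
\]

For $\alpha,\beta\ge0$ we have $\frac{2-\alpha}{1+\beta}\ge2-\alpha-2\beta$. So the ratio between the two bounds is at least $2-(112+100\log k)/k$. As $h/12\le k\le h$, this exceeds $2-C\frac{\log h}{h}$ for a suitable absolute constant $C$. A $\big(2-C\frac{\log h}{h}\big)$-approximation would therefore distinguish the two cases of Lemma~\ref{lem:uniform} with probability at least $0.9$, which implies $\mathrm{NP}\subseteq\mathrm{BPP}$. $\blacksquare$

\end{document}
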